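\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\calf}{\mathcal F}
\newcommand{\cale}{\mathcal E}
\newcommand{\call}{\mathcal L}
\newcommand{\calr}{\mathcal R}
\newcommand{\cala}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\gr}{\mathfrak l}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Syl}{Syl}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\title[The Schreier conjecture for fusion systems]{The Schreier conjecture for fusion systems at large primes}
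\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D20. Secondary 20D05, 20D15, 20D45}
\keywords{Fusion systems, Schreier conjecture, outer automorphisms, pushing up}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $p_0$ such that $\Out(\calf)$ is solvable for every simple saturated fusion system $\calf$ at a prime $p>p_0$. The system may be exotic, and nothing is assumed about the order, rank or structure of the underlying $p$-group. At these primes, Oliver's reduction theorem therefore applies to every simple normal subsystem: if $\cale\nsg\calf$ are saturated fusion systems over $T\nsg S$, with $\cale$ simple and $C_S(\cale)\le T$, then $\calf^\infty=\cale^\infty$.
\end{abstract}

\maketitle

Let $\calf$ be a saturated fusion system over a finite $p$-group $S$. It is \emph{simple} if it has no proper nontrivial normal subsystem, and \emph{exotic} if it is not the $p$-fusion system of a finite group. Write $\Aut(\calf)$ for the group of fusion preserving automorphisms of $S$, and $\Out(\calf)=\Aut(\calf)/\Aut_\calf(S)$. The outer automorphism group of a finite simple group is solvable, as Schreier conjectured. Is the same true of a simple fusion system?

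This question determines the scope of a theorem of Oliver \cite[Theorem 2.3]{O}. Let $\calf^\infty$ be the subsystem reached by applying $O^p(-)$ and $O^{p'}(-)$ for as long as possible. Oliver showed that $\calf^\infty=\cale^\infty$ whenever $\cale\nsg\calf$ is a normal subsystem over $T$ such that $C_S(\cale)\le T$ and $\Out(\cale)$ is $p$-solvable. The last condition holds when $\cale$ is tamely realized by a finite simple group (see \cite{BMOR} for what is now known about tameness), and Henke and Lynd \cite{HL} verified it for the Benson--Solomon systems. Both arguments begin by knowing which system $\cale$ is. At odd primes there are infinitely many exotic simple systems (see, e.g., \cite{CP,COS,GP}), and they have not been classified.

Our main theorem (Theorem \ref{main}) says that \emph{there is an absolute constant $p_0$ such that $\Out(\calf)$ is solvable for every simple fusion system $\calf$ at a prime $p>p_0$}. So at these primes, the solvability hypothesis in Oliver's theorem holds for all simple $\cale$ (Corollary \ref{reduce}). We have not computed $p_0$, and the question remains open for small primes, including $p=2$. The classification of finite simple groups is used to study the local subgroups of $\calf$.

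We first show that $\calf$ is generated by one finite group $G$ of characteristic $p$, together with groups of Lie rank one whose tori lie in $G$. Each torus either has bounded weights, or acts on a $p$-group resembling a group of maximal class. We then sort the tori into classes which generate commuting subgroups of $G$. When $\calf$ is simple there is only one class, and $\Out(\calf)$ is controlled by a Dynkin diagram, by a plane over a finite field, or by an irreducible linear group.

Several ingredients come from earlier work. Lemma \ref{W} is a simplified and weaker form of Glauberman's theorem on the subgroups $K_\infty$ and $K^\infty$ \cite{Gl}. The obstructions to pushing up were found by Baumann \cite{Ba} and Niles \cite{N1}, and we use them in the form given in \cite{BHS}. Section 2 extends the connection between pearls and groups of maximal class studied by Grazian and Parker \cite{Gr,GP}. Elements with one nontrivial Jordan block play the role that they have in \cite{COS}, and the use of tori to produce a finite reflection group is in the spirit of \cite{N2}.

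Throughout, groups other than algebraic groups are finite, and actions are on the right. ``Bounded'' means bounded by an absolute constant, and \emph{$p$ is always large compared with the finitely many such constants which occur}. We refer to \cite{AKO} for fusion systems, to \cite{Go} for coprime action, and to \cite{GLS} for simple groups.

\section{Elements with small minimal polynomial}

A \emph{Lie component} is a component of Lie type in characteristic $p$. A group $M$ has \emph{characteristic $p$} if $C_M(O_p(M))\le O_p(M)$. In this case $\Lambda(M)$ denotes the preimage of the product of the Lie components of $M/O_p(M)$. For products of Lie components we use the Borel--Tits theorem and Tits's lemma. The latter says that each overgroup $Y$ of a Sylow $p$-subgroup satisfies $O^{p'}(Y)=O^{p'}(P)$ for some parabolic subgroup $P$. Also, such a product has Schur multiplier of order prime to $p$, and a $p'$-automorphism which centralizes a Sylow $p$-subgroup is trivial.

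\begin{Lem}\label{small}
Let $A$ be a linear group in characteristic $p$ with $O_p(A)=1$. If $g\in A$ and $(g-1)^d=0$, where $d$ is bounded, then $g$ lies in the product of the Lie components of $A$.
\end{Lem}

\begin{proof}
We have $g^p=1$. By the Hall--Higman theorem \cite{HH}, $g$ centralizes every $p'$-subgroup which it normalizes. So it centralizes $F(A)$, and normalizes each component (otherwise consider a product of Sylow $2$-subgroups). Let $I$ be a component not centralized by $g$. Then $p$ divides $|I|$, so $I/Z(I)$ is alternating or of Lie type. An automorphism of order $p$ which is not inner-diagonal is conjugate to a field automorphism. This acts nontrivially on a $p'$-subgroup, namely a maximal torus or a maximal unipotent subgroup. So $g$ is inner-diagonal on $I$, and it suffices to show that $I$ is a Lie component.

Assume not, and take an irreducible constituent for $I\gen g$ on which $I$ is nontrivial. The minimal polynomial of $g$ has degree at least $p-2$ if $I$ is classical \cite[Corollary 1.4]{TZ}, and at least $(p-1)/2$ if $I$ has cyclic Sylow $p$-subgroups \cite{Z}. The second bound also excludes alternating groups, since an element of order $p$ in $A_n$ lies in a copy of $A_p$. So $I$ is exceptional, with abelian noncyclic Sylow $p$-subgroups. A nonregular semisimple element of order $p$ lies in a proper parabolic subgroup, and acts nontrivially on its unipotent radical. Hence $g$ is regular. But $\gen g$ is not weakly closed in a Sylow subgroup \cite[\S\,7.8]{GLS}, so two conjugates of $g$ generate a subgroup of rank two in a maximal torus. Some $g'\ne1$ in this subgroup lies in the kernel of a root. Thus $g'$ is not regular, although $(g'-1)^{2d}=0$, a contradiction.
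\end{proof}

When $M$ has characteristic $p$, call $g\in M$ \emph{$d$-small} if $(g-1)^d=0$ on every chief factor of $M$ in $O_p(M)$. Call it \emph{small} if this holds for bounded $d$. By Lemma \ref{small}, small elements lie in $\Lambda(M)$.

For $p$-groups $Q\le N$, let $\Theta_N(Q)$ be generated by the subgroups of $N$ of class at most two which are normalized by $Q$. Since $\Theta_N$ reverses inclusions, the sequence $\Theta_N^{2k}(N)$ decreases. Let $W(N)$ be its limit. This is a characteristic subgroup containing all abelian normal subgroups of $N$, so $C_N(W(N))\le W(N)$.

\begin{Lem}[cf.\ \cite{Gl}]\label{W}
Let $M$ have characteristic $p$, and let $N\in\Syl_p(M)$. If all $5$-small elements lie in $O_p(M)$, then $W(N)\nsg M$.
\end{Lem}

\begin{proof}
Set $O=O_p(M)$, and let $C$ be a critical subgroup of $O$. Thus $C$ is characteristic, of class at most two, and $C_O(C)\le C$. Let $(C_i)$ be a descending $M$-chief series of $C$. Suppose $O'\le O$ is normal in $M$ and does not centralize $C$. Choose $i$ maximal with $[C_i,O']\ne1$, and $j$ maximal with $[C_i,O']\le C_j$. Commutation gives a nonzero equivariant homomorphism $O'\to\Hom(C_i/C_{i+1},C_j/C_{j+1})$. So each chief factor in $O/Z(C)$ is a section of such a module.

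If $B\le N$ has class at most two and is normalized by $C$, then $[C,B,B,B]=1$. Hence its elements are $5$-small, and $B\le O$. Every value of $\Theta_N$ contains $C$. So $\Theta_N^2(N)\le O\le N$, and $\Theta_N(Q)=\Theta_O(Q)$ when $C\le Q\le O$. Thus $W(N)=W(O)$.
\end{proof}

Fix $M$ of characteristic $p$ and $N\in\Syl_p(M)$. A \emph{node} of $M$ is a subgroup $K=O^p(O^{p'}(P))$, where $P$ is a parabolic subgroup of $\Lambda(M)$ of rank one containing $N\cap\Lambda(M)$. Then $K$ is perfect, $K\cap N\in\Syl_p(K)$, and $K/O_p(K)$ is a quotient of $SL_2(q)$ or $SU_3(q)$. Let $H_K$ be a complement to $K\cap N$ in $N_K(K\cap N)$. Let $h_K\colon\F_p^\times\to H_K$ be given by $\mathrm{diag}(\lambda,\lambda^{-1})$ or $\mathrm{diag}(\lambda^2,1,\lambda^{-2})$, respectively. We identify such homomorphisms with their images when convenient.

When $\F_p^\times$ acts on a $p$-group, it acts on each composition factor by some $\lambda\mapsto\lambda^k$, and we call $k$ a \emph{weight}. Weights are defined modulo $p-1$, but bounded weights are regarded as integers. Thus $h_K$ has weight $2$ on the Frattini quotient of $(K\cap N)/O_p(K)$. We call $K$ \emph{bounded} if $h_K$ has bounded weights on $K\cap N$.

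\begin{Lem}\label{weights}
Let $M$ have characteristic $p$.
\begin{enuma}
\item If $h\colon\F_p^\times\to M$ has weights in $[-c,c]$ on $O_p(M)$, where $c$ is bounded, and $P$ is an $h$-invariant $p$-subgroup, then $[P,h]$ is generated by $(2c+1)$-small elements.
\item If a small element acts nontrivially on a Lie component of $M/O_p(M)$, then all nodes of that component are bounded.
\end{enuma}
\end{Lem}

\begin{proof}
(a) The group $[P,h]$ is generated by $h$-invariant cyclic subgroups $\gen u$ of nonzero weight. The augmentation ideal of $\F_p\gen u$ is generated by an eigenvector of the same weight. This shifts the weights in each chief factor, so its $(2c+1)$st power acts as zero.

(b) Let the element be $d$-small. Each irreducible constituent over $\ov\F_p$ for the component extends to the simply connected algebraic group. The closure of a nontrivial unipotent class contains the long root elements, so these also have minimal polynomial of degree at most $d$. By Steinberg's tensor product theorem for $SL_2$, the coroots of long roots have weights in $[-d,d]$ on $\F_p^\times$. Each $h_K$ is a sum of boundedly many such coroots. The weights on a Sylow subgroup of the component itself are clearly bounded.
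\end{proof}

\begin{Lem}\label{bounded}
Let $K$ be a bounded node, and set $T=K\cap N$ and $h=h_K$.
\begin{enuma}
\item Let $K/O_p(K)$ act with bounded weights on an abelian $p$-group $\Omega$. The weights on $\Omega/[\Omega,T]$ are nonpositive, and each element fixed by $T$ and $h$ is fixed by $K$. If the action is nontrivial and $-m$ is the least weight, then $m>0$, and $2-m$ is a weight on $[\Omega,T]$.
\item $T=[T,h]$.
\item A $p$-element which normalizes $K$ and centralizes $T$ and $h$ centralizes $K$.
\end{enuma}
\end{Lem}

\begin{proof}
In a nontrivial simple module with bounded weights, the $T$-fixed points have the highest weight, which is positive, and the coinvariants have the lowest weight. The first and last statements in (a) follow from highest weight theory for the composition factors. If $v$ is fixed by $T$ and $h$, subtract a $K$-fixed element to make its trace from $T$ to $K$ zero. Then the submodule generated by $v$ has no simple quotient, trivial or otherwise, so $v=0$.

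By (a), the restriction to $O_p(K)$ of an $h$-invariant homomorphism $T\to\F_p$ is $K$-invariant. It vanishes, since $K$ is perfect and $K/O_p(K)$ has multiplier of order prime to $p$. This proves (b). An element $u$ as in (c) centralizes $K/O_p(K)$, and (a) applies to $\gen uZ(O_p(K))$.
\end{proof}

A \emph{rank one group} is a group $L=\Lambda(L)N$ of characteristic $p$, with $N\in\Syl_p(L)$, such that the Lie components of $L/O_p(L)$ have rank one and form a single $N$-orbit. Its nodes are subnormal, so $[P,h_K]\le K$ for each node $K$ and each $h_K$-invariant $P\le N$. Set $B_L=N_L(N\cap\Lambda(L))$. This group is $p$-solvable, and contains every proper subgroup of $L$ which contains $N$.

\begin{Lem}\label{fusion}
Let $M$ have characteristic $p$, let $N\in\Syl_p(M)$, and let $\Lambda\nsg M$ be the preimage of a product of Lie components. Then $\calf_N(M)$ is generated by the fusion systems of $N_M(N\cap\Lambda)$ and of the rank one groups $\gen{K^N}N$, for $K$ a node of $\Lambda$.
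\end{Lem}

\begin{proof}
By the Frattini argument we can assume $M=\Lambda N$. Then $N$ is a Sylow subgroup of the stabilizer of a chamber $c$ in the building. If $P,P^g\le N$, then $P$ fixes $c$ and $c'=cg^{-1}$. Take a type in which one can move from $c$ towards $c'$, and project $c'$ onto the residue of $c$ whose type is its $P$-orbit. Repeating this, we join $c$ to $c'$ by $P$-fixed chambers, where consecutive ones lie in a residue whose type is an $N$-orbit. By Sylow's theorem, $g$ is therefore a product of elements of the stabilizers of such residues at $c$, with each partial product conjugating $P$ into $N$. Apply the Frattini argument to these stabilizers.
\end{proof}

A \emph{block} is a perfect central extension, by a $p$-group, of $\F_q^2\rtimes SL_2(q)$. We need the following case of the local $C(G,T)$ theorem \cite{BHS}: \emph{if a group of characteristic $p\ge5$ is not generated by the normalizers of the nontrivial characteristic subgroups of a Sylow $p$-subgroup, then it has a subnormal subgroup $\F_q^2\rtimes SL_2(q)$.}

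\begin{Lem}\label{push}
Let $L$ be a rank one group with Sylow subgroup $N$. Either some characteristic subgroup $C$ of $N$ with $C_N(C)\le C$ is normal in $L$, or the nodes of $L$ are blocks. Distinct nodes which are blocks commute.
\end{Lem}

\begin{proof}
Let $C$ be the largest characteristic subgroup of $N$ normal in $L$. If $O^p(L)$ does not centralize $C$, then $C_N(C)\le O_p(L)$. So $C_N(C)$ is normal in $L$, and lies in $C$. Otherwise $L/C$ has characteristic $p$, and the normalizer of each nontrivial characteristic subgroup of $N/C$ lies in $B_L/C$. So the theorem just quoted applies to $L/C$. Finally, if $K\ne K'$ are blocks, then $K'$ centralizes $K/O_p(K)$, and by Schur's lemma it centralizes $O_p(K)/Z(K)$. Being perfect, it centralizes $K$.
\end{proof}

\section{Chains}

Let $K$ be a block over $\F=\F_q$, where $q=p^f$, and set $V=O_p(K)$ and $H=H_K\cong\F^\times$. Let $\F(k)$ denote $\F$ with $\lambda\in H$ acting as $\lambda^k$. Using the central involution of $SL_2(q)$, one sees that $K$ splits over $V$ and that $Z(K)=[V,V]$ is a quotient of $\F$. The Sylow subgroup normalized by $H$ is
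\[ R_0=XY_1Y_2Z(K),\qquad X\cong\F(-1),\quad Y_1\cong\F(1),\quad Y_2\cong\F(2). \]
Here $V=XY_1Z(K)$, and commutation $Y_2\times X\to Y_1$ is multiplication modulo $Z(K)$. An automorphism of $K$ which is trivial on $K/V$ and on $V/Z(K)$ is induced by $V$. We use this notation for every block, with primes or indices as needed.

\begin{Defi}
A \emph{chain} for $K$ is a $p$-group $P\ge R_0$, with an action of $H$ extending that on $R_0$, such that $D=C_P(H)\cap C_P(V)$ centralizes $R_0$ and $N_P(VD)=R_0D$. Set $P_0=XD$, $P_1=VD$, and $P_{k+1}=N_P(P_k)$ for $k\ge1$. The quotients $P_k/P_{k-1}$ are the \emph{layers}, and the least $n$ with $P_n=P$ is the \emph{length}.
\end{Defi}

\begin{Prop}\label{chain}
Let $P$ be a chain of length $n$. If $q>p$, then $n\le p$. For $1\le k\le n$, there is an $H$-equivariant epimorphism $\pi_k\colon P_k\to\F(k)$ with kernel $P_{k-1}$. For $2\le k\le n$, there is an equivariant homomorphism $\xi\colon P_k\to\F(-1)$, the identity on $X$ and zero on $D$, such that for $u,v\in P_k$ and $w\in[P_k,P_k]$,
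\begin{align}
\pi_{k-1}([u,v])&=\pi_k(u)\xi(v)-\pi_k(v)\xi(u),\label{e1}\\
\pi_{k-2}([w,u])&=\pi_{k-1}(w)\xi(u)\qquad\text{if }k\ge3.\label{e2}
\end{align}
\end{Prop}

\begin{proof}
For $k\le2$, these maps are read off from $P_2=R_0D$. Assume they are defined for some $k<n$, with $k\le p$ if $q>p$. Then $\F(k)$ is irreducible, so $\pi_k$ is automatically onto. Set $\psi=(\xi,\pi_k)\colon P_k\to\F^2$, $Z=\Ker(\psi)$ and $B=P_{k+1}/P_k$. By \eqref{e1}, commutators cover all lower layers. So $Z=D[P_k,P_k]$ and $P_{k-1}=P_0[P_k,P_k]$.

\smallskip\noindent\textbf{Step 1.}
Fix $g\in P_{k+1}$ and $1\ne x\in X$. Let $e\in\F_pH$ be the primitive idempotent for $\F(-1)$. Then $e(g-1)e$ lies in the radical of $\F_p[P_{k+1}H]$, so $ege$ is invertible on $(P_k/\Phi(P_k))e$. Since $\psi$ is injective on this space, $\psi(x^g)\ne0$. Now $x^g$ centralizes $P_0^g$, so \eqref{e1} puts $\psi(P_0^g)$ in the $\F$-line through $\psi(x^g)$. By comparing orders, $P_{k-1}^g$ is the preimage of that line. Hence $Z\nsg P_{k+1}$, and $B$ acts on $\F^2$, taking $\psi(X)$ to $|B|$ distinct $\F$-lines.

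The fixed points of $B$ form a nonzero $H$-submodule which meets $\psi(X)$ trivially. If $q>p$, this must be the line $\xi=0$, since $\F(k)\not\cong\F(-1)$. If $q=p$, we arrange this by adding a multiple of $\pi_k$ to $\xi$. The action of $B$ on the quotient is trivial, since $H$ is irreducible there. So $g$ acts by $(a,b)\mapsto(a,b-\pi_{k+1}(g)a)$, where $\pi_{k+1}\colon B\to\F(k+1)$ is an equivariant monomorphism. This gives \eqref{e1} at level $k+1$ when $v\in P_k$.

\smallskip\noindent\textbf{Step 2.}
By \eqref{e1}, the restriction $\rho=\pi_{k-1}|_Z$ is $P_k$-invariant, and it is $B$-invariant on $[P_k,P_k]$. So $g\mapsto\rho^g-\rho$ is an equivariant crossed homomorphism from $B$ to $\Hom(Z/[P_k,P_k],\F(k-1))$. These groups have the single weights $k+1$ and $k-1$. On filtering the second by $B$-trivial factors, we see that the map is zero. Thus $\rho$ is $B$-invariant, and the formula
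\[ \rho([w,u])=\theta(u)(\pi_k(w))\qquad(w\in\Ker(\xi),\ u\in P_{k+1}) \]
defines an equivariant homomorphism $\theta\colon P_{k+1}\to\End_{\F_p}(\F)$. On $P_k$, it is multiplication by $\xi$.

If some $\theta(u)$ were not $\F$-linear, then $q>p$, and comparison of characters would give
\[ (k+1)p^l+kp^j\equiv(k-1)p^i\pmod{q-1} \]
for some $i,j,l$. Reducing modulo $p-1$ gives $k=p-3$. But then the left side has two nonzero digits in base $p$, and the right side has one. So $\theta$ is an extension of $\xi$ to $P_{k+1}$, and \eqref{e2} holds. If $\xi(u)=\xi(v)=0$, the Hall--Witt identity gives $\rho([u,v,x])=0$, and so $\pi_k([u,v])=0$. This completes the proof of \eqref{e1}.

\smallskip\noindent\textbf{Step 3.}
Assume $q>p$ and $n>p$. The above construction applies up to $P_{p+1}$, except that $\pi_{p+1}$ need not be onto. Set $R=[P_{p+1},H]$ and $R_i=\gamma_i(R)$ for $i\ge1$. Then $R_i$ covers the layers with $k\le p+2-i$. The $H$-composition factors of $R/R_2$ are those of $X$ and of the last layer, and these occur in no other layer. So if $H$ centralizes $R_i/R_{i+1}$, then $R_{i+1}=1$. It follows that $R$ has class at most $p+2$, and that for $i\ge2$, the only possible weights on $R_i/R_{i+1}$ are $3-i$ and $0$.

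Set $A=R\cap\Ker(\xi)$. Since $A/R_2$ has weight $2$, we have $[A\cap R_i,A]\le R_{i+2}$ unless $i=5$ or $p-1$. So $A$ has class less than $p$, and is a Lie ring by the Lazard correspondence. Its isotypic summand belonging to the last layer is isomorphic to that layer, so $py=0$ for each $y$ in it. Since $x^p=1$, this implies $y(x-1)^p=0$. However, \eqref{e1} gives $\pi_1(y(x-1)^p)=\pi_{p+1}(y)\xi(x)^p$, a contradiction.
\end{proof}

In particular, the layers are irreducible. By \eqref{e1}, the $P_k$ are the only $H$-invariant subgroups containing $P_0$.

\begin{Lem}\label{sections}
Let $P$ be a chain.
\begin{enuma}
\item Each $H$-invariant subgroup containing $R_0$ is a chain.
\item Let $O\nsg P$ be $H$-invariant, set $\Omega=O/\Phi(O)$, and let $1\ne x\in X$. Then $x$ has at most $f$ nontrivial Jordan blocks on each section of $\Omega$, and $[C_\Omega(x),X,X]=0$.
\end{enuma}
\end{Lem}

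\begin{proof}
Point (a) holds since $[u,x]\notin P_1$ for $u\notin P_2$. For (b), write $P_0\Phi(O)=P_j$, and let $\Omega_k$ be the image of $O\cap P_k$. Then $X$ centralizes $\Omega_j$ and $\Omega_{j+1}/\Omega_j$. By \eqref{e1}, the latter is the full fixed space of $x$ on $\Omega/\Omega_j$. So $x$ has at most $f$ Jordan blocks on $\Omega/\Omega_j$, and hence on $\Omega/C_\Omega(x)$. The number of nontrivial blocks does not increase in a section.
\end{proof}

Set $\gr_i=\gamma_i(P)/\gamma_{i+1}(P)\gamma_i(P)^p$, with the usual Lie bracket. The kernel of $\psi=(\xi,\pi_n)\colon\gr_1\to\F^2$ is the image $\ov D$ of $D$. We call the quotient $\gr_1/\ov D\cong\F^2$ the \emph{top} of the chain. The next lemma compares different chain structures on one group.

\begin{Lem}\label{top}
Let $P$ be a chain of length $n$ for $K$, and of length $n'$ for $K'$.
\begin{enuma}
\item Either the tops are equal, or $[\gr_1,H']\le\ov D$ and $[\gr_1,H]\le\ov D{}'$.
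\item If the tops are equal, then so are their fields of scalars. If also $n\ge3$, then $\Ker(\xi)=\Ker(\xi')$.
\item A $p'$-automorphism of $P$ which commutes with $H$ and centralizes the top centralizes $[P,H]$.
\end{enuma}
\end{Lem}

\begin{proof}
Write $\gr_1=X\oplus Y\oplus\ov D$, with $Y\le\Ker(\xi)$ invariant under $H$. Since $\gamma_{i+1}(P)$ covers the layers with $k\le n-i$, the group $H$ centralizes the kernel of $\pi_{n-1}$ on $\gr_2$ and that of $\pi_{n-2}$ on $\gr_3$ (all of $\gr_3$ if $n=2$). Hence
\begin{equation}\label{e3}
[X,X+\ov D]=0,\qquad \bigl[[\gr_1,H],\ov D\bigr]=0,\qquad \bigl[[X,Y],Y+\ov D\bigr]=0.
\end{equation}
For the last relation, note that $[[X,Y],Y]$ has odd weight. Also, $[[X,Y],\ov D]$ vanishes by the Jacobi identity if $[Y,H]=Y$, and has weight $-1$ otherwise.

(a) Assume $\psi([\gr_1,H'])\ne0$. It suffices to prove that $\ov D{}'\le\ov D$, since we can then reverse the roles. By \eqref{e1}, commuting elements have $\F$-dependent images under $\psi$. If $[Y',H']=Y'$, then the images of $[\gr_1,H']$ and $\ov D{}'$ add up to $\F^2$, so the second is zero by \eqref{e3}.

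Otherwise $q'=p$, $[\gr_1,H']=X'$, and $\psi(\ov D{}')\le\F\psi(X')$. Hence $\psi(Y')$ is not in this line. If $n\ge3$, then \eqref{e2} and \eqref{e3} give $\xi(Y'+\ov D{}')=0$. So $\xi(X')\ne0$ and $\psi(\ov D{}')=0$. If $n=2$, then $[\gr_1,H]\nleq\ov D{}'$ since $\psi(\ov D{}')\ne\F^2$. The first case then gives $\ov D\le\ov D{}'$, and equality holds since $q=p$.

(b) Assume $n\ge3$. As above, $\xi(Y')=0$. If $q>p$, then for $y\in Y'$ and $x_i\in X'$, the element $[[y,x_1],x_2]$ depends only on $\pi'_{n'}(y)\xi'(x_1)\xi'(x_2)$. This holds in $R_0'$ if $n'=2$, and follows from \eqref{e2} if $3\le n'\le p$, since the weight $n'-2$ is then nonzero. Applying $\pi_{n-2}$, we get $\pi_n(\lambda y)\xi(x_1)=\pi_n(y)\xi(\lambda x_1)$ for $\lambda\in\F'$. So $\lambda$ acts as an $\F$-scalar. If $n=n'=2$, then $[\lambda u,u]=0$ for $u\in X'+Y'$, so $\lambda$ preserves every $\F$-line and is again a scalar.

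(c) Set $R=[P,H]$. The module $R/\Phi(R)$ has just two composition factors: $X$ and the highest layer not centralized by $H$. If that is the last layer, then $R/\Phi(R)$ is isomorphic to the top. Otherwise it is represented by $[X,Y]\le\gr_2$, which the automorphism centralizes since $[X,\ov D]=0$.
\end{proof}

Thus an automorphism of $P$ which preserves the top acts on it semilinearly, and preserves $\Ker(\xi)$ if $n\ge3$.

\begin{Cor}\label{tori}
Let $A\le\Aut(P)$ be generated by the groups $H$ of some chain structures on $P$. Then $A/O_p(A)$ is a direct product of groups $A_\tau$, one for each top $\tau$, generated by the groups $H$ with that top. Either $A_\tau$ is abelian, or these chains all have length $2$ and $SL_2(q)\le A_\tau\le GL(\tau)$.
\end{Cor}

\begin{proof}
The group $A$ centralizes the intersection of the subspaces $\ov D$, so the kernel of its action on the tops is a $p$-group. The image is a direct product of subgroups of $GL_2(q)$, for various $q$, by Lemma \ref{top}. A reducible factor is abelian modulo its largest normal $p$-subgroup. An irreducible one can only come from chains of length $2$, and is generated by conjugates of $\{\mathrm{diag}(\lambda^{-1},\lambda^2)\}$. It contains $SL_2(q)$ by Dickson's list of subgroups.
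\end{proof}

We now look at how a chain can sit in a larger group.

\begin{Lem}\label{embedded}
Let $M\ge R_0H$ have characteristic $p$. Set $O=O_p(M)$, and assume that $OR_0$ is a chain.
\begin{enuma}
\item $X$ normalizes each component of $M/O$, and induces inner-diagonal automorphisms on it.
\item If $q>p$, then $X$ centralizes $O_{p'}(M/O)$, and $XO/O\le E(M/O)$.
\item If the length is at least $3$, then $OR_0=OX$. If also $X\nleq O$, then each automorphism of $OX$ which preserves $O$ preserves the top, and $H$ centralizes each $H$-invariant subnormal subgroup of $M/O$ which is centralized by $X$.
\end{enuma}
\end{Lem}

\begin{proof}
Set $\Omega=O/\Phi(O)$, a faithful $M/O$-module, and fix $1\ne x\in X$. By Lemma \ref{sections}, $x-1$ has rank at most $f(p-1)$.

(a) If $x$ has $m$ nontrivial orbits on the components, then this rank is at least $2m(p-1)$. To see this, let $E$ be the product of the components moved, and consider a composition factor for $E\gen x$ over $\ov\F_p$ which involves $m'\ge1$ orbits. Either $x$ permutes $p$ summands of dimension at least $2^{m'}$, or the factor is a tensor product of $m'$ tensor induced modules of dimension at least $2^p$. In both cases there are at least $2m'$ Jordan blocks of size $p$. Similarly, if $x$ normalizes $m$ components and induces outer automorphisms on them, then the rank is at least $2m$. This is because, by Lemma \ref{small}, $x$ is not a transvection on any of the corresponding tensor factors.

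Assume $X$ moves a component. Then every nontrivial character of $X$ occurs in the permutation representation, since $H$ permutes these characters transitively. So at least $q$ components are moved by $X$, and at least $q-q/p$ by $x$. This contradicts the first bound. Next, assume $X$ is not inner-diagonal on a component $I$. The group $\Aut(I)/\mathrm{Inndiag}(I)$ has a cyclic central Sylow $p$-subgroup. So $N_H(I)$ centralizes a nontrivial quotient of $X$, and is trivial. Hence $x$ is outer on at least $q-q/p$ conjugates of $I$, contradicting the second bound.

(b) If $X$ is not inner on some component, then the inner elements form a hyperplane. All hyperplanes occur in this way, so $x$ is outer on at least $q/p$ components. This is impossible since $2q/p>f(p-1)$. The group $O_{p'}(M/O)$ is generated by the centralizers of the elements $x$. Each of these is faithful on $C_\Omega(x)$ by Thompson's $A\times B$ lemma, while $X$ is quadratic there. So $X$ centralizes them, by the Hall--Higman theorem. Now (b) follows since $F^*(M/O)$ contains its centralizer.

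(c) The group $O$ covers the third layer, hence the second, and so contains $Y_2$ and its normal closure $Y_1Y_2Z(K)$ in $R_0$. Assume $X\nleq O$. Then $D\le O$, and Lemma \ref{top}(a) shows that an automorphism preserving $O$ takes the chain structure to one with the same top. The group $C=C_M(OX/O)$ centralizes a nonzero quotient of the top, so it acts on the top by triangular $\F$-linear maps. Since $[C,H]$ centralizes $\ov D$, it is a $p$-group. For $I$ as in the statement, $[I,H]$ is thus a subnormal $p$-subgroup of $M/O$, and is trivial.
\end{proof}

\section{Generators for a fusion system}

Let $\calf$ be a saturated fusion system over $S$, and let $\call$ be its centric linking locality \cite{Ch}. For centric $P\le S$, the normalizer $N_\call(P)$ is a group of characteristic $p$, with quotient $\Aut_\calf(P)$ by $Z(P)$. Each morphism on $P$ is conjugation by some $g\in\call$, and $g$ conjugates $N_\call(P')$ isomorphically onto $N_\call(P'^g)$ for each centric $P'\le P$. Let $\Gamma$ be the group of automorphisms of $\call$ which preserve $S$. By the uniqueness of $\call$, restriction maps $\Gamma$ onto $\Aut(\calf)$.

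Call a subgroup $M$ of $\call$ \emph{local} if it has an $\calf$-centric normal subgroup and $S\cap M\in\Syl_p(M)$. Then $M$ has characteristic $p$, and $\calf(M)=\calf_{S\cap M}(M)$ is a subsystem of $\calf$.

\begin{Lem}\label{enlarge}
Let $M$ be local, set $N=S\cap M$, and assume $N<S$. Let $C\le P\le N$ be normal in $M$, where $C\nsg S$, $P\nsg N_S(N)$ and $C_N(P)\le P$. Then there are $g\in N_\call(C)$ and a local subgroup $M'\le N_\call(C)$ with $M^g\le M'$ and $N^g<S\cap M'$.
\end{Lem}

\begin{proof}
Set $O=O_p(M)$. If $N$ is not Sylow in $N_\call(O)\cap N_\call(C)$, use a conjugate of that group. Otherwise $O$ is fully normalized in $N_\calf(C)$, and $N=N_S(O)$. After conjugating, $P$ is also fully normalized there. An element of $C_S(P)$ which normalizes $O$ lies in $C_N(P)\le O$. So $C_S(P)\le O$, and hence $C_S(P)\le P$. Thus $P$ is centric in $N_\calf(C)$, and therefore in $\calf$. Use $N_\call(P)\cap N_\call(C)$.
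\end{proof}

A \emph{block group} is a local rank one group $L$ whose nodes are blocks, such that $S\cap L$ is a Sylow subgroup of $N_\call(O_p(L))$.

\begin{Lem}\label{blockgp}
Let $L$ be a block group with nodes $K_1,\dots,K_r$, and set $O=O_p(L)$.
\begin{enuma}
\item $C_S(V_1\cdots V_r)\le O$.
\item There is $C\nsg S$ such that $Z(K_i)\le C\le C_O(K_i)$ for all $i$.
\item For each node $K$, every $H$-invariant subgroup $P\le S$ containing $OR_0$ is a chain.
\end{enuma}
\end{Lem}

\begin{proof}
Set $N=S\cap L=N_S(O)$. Point (a) holds since $C_N(V_1\cdots V_r)\le O$. Note that $O=VC_O(K)$ for each node $K$.

Let $C$ be the largest normal subgroup of $S$ in $O$ centralized by all nodes. Then $C_S(O/C)\le O$. If $Z(K)\nleq C$, then $VC/C$ is nonabelian, and so
$Z(S/C)\le Z(O/C)\le C_O(K)/C$. This contradicts the choice of $C$, and proves (b).

The group $Y_2$ is quadratic on $O$, so $K\le\Lambda(N_\call(O))$. By Tits's lemma, $L$ contains $\Lambda(N_\call(O))$. Hence $K$ is subnormal in $N_\call(O)$.

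Set $D=C_P(VH)$. Choose $D_1$ maximal such that $C_O(K)\le D_1\le D$, $K\le N_\call(VD_1)$, and $K$ centralizes $D_1$. Set $M=N_\call(VD_1)\cap N_\call(C)$. For $g\in M$, the group $V^g$ centralizes $VD_1/C$, and so lies in $O$. Since $K^g$ centralizes $VD_1/V^g$, it normalizes $O$. Thus $\gen{K^M}\le N_\call(O)$, and $K$ is subnormal in $M$.

Now $P'=N_P(VD_1)$ is a subgroup of $M$, and $[P',H]$ is a $p$-group. So $P'$ normalizes $K$, and induces no field automorphism on $K/V$. Hence $P'=R_0C_{P'}(K)$, and $C_{P'}(K)=D_1$ by maximality. It follows that $N_D(D_1)\le P'\cap D=D_1$. So $D=D_1$, which proves (c).
\end{proof}

Set $G_0=N_\call(W(S))$. A local rank one group $L$ is \emph{well placed} if $B_L$ lies in $G_0$ and normalizes $S\cap\Lambda(G_0)$. We will use the following observation:
\begin{equation}\label{e4}
\begin{gathered}
\text{if $M\ge S$ is local and $\Lambda(M)=O_p(M)$,}\\
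\text{then $M\le N_{G_0}(S\cap\Lambda(G_0))$.}
\end{gathered}
\end{equation}
Indeed, $M\le G_0$ by Lemma \ref{W}, and Tits's lemma applies to $M\cap\Lambda(G_0)$. In particular, $L$ is well placed whenever $L\ge S$.

\begin{Lem}\label{place}
If $L$ is a block group, then there is $g\in\call$ such that $(S\cap L)^g\le S$ and $L^g$ is well placed.
\end{Lem}

\begin{proof}
Set $N=S\cap L$ and $B=B_L$, and take $C$ as in Lemma \ref{blockgp}(b). We first claim that if $B\le M\le N_\call(C)$ and $M$ is local, then $B$ normalizes a Sylow $p$-subgroup of $\Lambda(M)$.

By the Borel--Tits theorem, a maximal $B$-invariant $p$-subgroup of $\Lambda(M)$ is the unipotent radical of a parabolic subgroup $P$. Assume that it is not Sylow. Replace $M$ by $O^{p'}(P)B$, conjugating $L$ so that this is local. Set $O=O_p(M)$ and $E=\Lambda(M)/O$. Then $E\ne1$, and $B$ normalizes no nontrivial $p$-subgroup of $E$. Fix a node $K$ of $L$. The group $OR_0$ is a chain by Lemmas \ref{blockgp}(c) and \ref{sections}(a).

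By Lemma \ref{embedded}(a), the $p$-group $\gen{X^B}$ induces inner automorphisms on $E$, and so centralizes it. If $OR_0$ has length $2$, then $Y_2$ is quadratic on $O$, so $\gen{Y_2^B}\le\Lambda(M)$, and hence $Y_2\le O$. Thus $OR_0=OX$ in all cases, and $\Lambda(M)$ normalizes this chain. If $H$ centralizes $E$, then $B$ acts on $E$ as a $p$-group, which is absurd. So $[E,H]$ is nonsolvable. By Corollary \ref{tori}, the length is $2$, and a component of $E$ acts on the top as $SL_2(q)$. Since it acts irreducibly, $X\le O$.

Now the nodes $K_i$ define distinct tops $\tau_i$ of $O$, since they commute. By Corollary \ref{tori}, these belong to distinct components $E_i$ of $E$. The Sylow $p$-subgroups of the $E_i$ which fix the images of the $V_i$ in $\tau_i$ generate a $B$-invariant $p$-group. This contradiction proves the claim.

Choose an $N_\call(C)$-conjugate of $L$, and $M$ as in the claim, with $|S\cap M|$ maximal and then $|M|$ minimal. By the claim and the Frattini argument, $\Lambda(M)=O_p(M)$. So $W(S\cap M)C\nsg M$, and $S\le M$ by Lemma \ref{enlarge}. Now apply \eqref{e4}.
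\end{proof}

We can now describe the generators which will be used in the rest of the paper.

\begin{Prop}\label{generate}
There are a local subgroup $G\ge S$ and a set $\calr$ of local rank one groups, both $\Gamma$-invariant, such that the following hold, where $Q=O_p(G)$.
\begin{enuma}
\item $\calf$ is generated by $\calf(G)$ and the $\calf(L)$ for $L\in\calr$.
\item Each $L\in\calr$ satisfies $B_L\le G$. Either $L$ is a block group, or $L\ge S$ and its nodes $K$ are bounded, with $K\cap S\le Q$.
\item For each node of a block group in $\calr$, the group $QX$ contains $R_0$ and is a chain. If its length is $2$, then $X\le Q$, and $h_K$ centralizes each $p$-subgroup of $G/Q$ which it normalizes.
\end{enuma}
\end{Prop}

\begin{proof}
Let $c_0$ be the bound given by Lemma \ref{weights}(b) for $5$-small elements. Let $\calr_0$ consist of the well placed block groups, and the local rank one groups containing $S$ whose nodes have weights in $[-c_0,c_0]$. Let $\calf_0$ be generated by the fusion systems of these groups and of $G_0$.

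Assume $\calf_0\ne\calf$. By Alperin's fusion theorem, there is a local subgroup $M$ with $\calf(M)\nleq\calf_0$. Choose it with $N=S\cap M$ of maximal order, and then with $|M|$ minimal. If $N<S$, then Alperin's theorem and maximality show that every morphism defined on $N$ lies in $\calf_0$. So we can replace $M$ by any $M^g$ with $N^g\le S$. Hence $N$ is Sylow in $N_\call(O_p(M))$. By Lemma \ref{enlarge}, no characteristic subgroup $P$ of $N$ with $C_N(P)\le P$ is then normal in $M$.

Thus $W(N)$ is not normal in $M$, whether or not $N=S$. So $M$ has a $5$-small element outside $O_p(M)$. By Lemmas \ref{weights}(b) and \ref{fusion} and minimality, $M$ is a rank one group with weights in $[-c_0,c_0]$. Hence $N<S$, and $M$ is a block group by Lemma \ref{push}. This contradicts Lemma \ref{place}. So $\calf_0=\calf$.

Set $Q_0=O_p(G_0)$. Call a node $K$ of $L\in\calr_0$ \emph{short} if $L\ge S$, or if $K$ is a block and $Q_0R_0$ has length $2$. Then $h_K$ has bounded weights on $Q_0$, and normalizes $S\cap\Lambda(G_0)$. Let $\Lambda_1$ be the normal subgroup of $G_0$ generated by $Q_0$ and the groups $[\Lambda(G_0),h_K]$ for $K$ short. Its nodes are bounded, by Lemma \ref{weights} applied to $S\cap\Lambda(G_0)$. By the same lemma,
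\begin{equation}\label{e5}
[P,h_K]\le\Lambda_1\quad\text{for $K$ short and each $h_K$-invariant $p$-subgroup $P\le G_0$.}
\end{equation}
Set $G=N_{G_0}(S\cap\Lambda_1)$. Let $\calr$ consist of $\calr_0$ and the groups $\gen{K^S}S$ for $K$ a node of $\Lambda_1$. Then (a) holds by Lemma \ref{fusion}. Each $p$-subgroup of $G\cap\Lambda_1$ lies in $Q$. So (b) and (c) follow from \eqref{e5} and Lemma \ref{bounded}(b), together with Lemma \ref{embedded}(c) for the blocks which are not short.
\end{proof}

\section{A direct product decomposition}

In this section we assume $O_p(\calf)=1$, and keep the notation of Proposition \ref{generate}. Set $\ov G=G/Q$, $\Omega=Q/\Phi(Q)$ and $\cala=G\rtimes\Gamma$.

A \emph{vertex} is a $G$-conjugate of a node of a member of $\calr$. For a block, this means only that we conjugate the subgroups $R_0$, $X$ and $H$ of $G$. For the other nodes, which we call \emph{regular}, conjugation is justified by the next lemma. A block is \emph{inner} if $X\le Q$, and \emph{outer} otherwise. Its \emph{top} is that of the chain $QX$. Set
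\[ G_K=[Q,h_K]h_K\quad\text{($K$ regular)},\qquad G_K=[QX,H]H\quad\text{($K$ a block)}. \]
These groups do not change when $h_K$ or $H$ is replaced by a $Q$-conjugate. We use this to arrange that tori which commute modulo $Q$ commute in $G$.

If $K$ is a regular node, then $[Q,H_K]$ is a $p$-group. So $Q$ normalizes $K$, and induces inner automorphisms on $K/O_p(K)$. Set $E_K=O_p(KQ)$ and $\Pi_K=Q/E_K\Phi(Q)$. Then $\Pi_K$ is a line over a finite field, and $H_K$ acts on it irreducibly, as a group of scalars of index at most $3$.

\begin{Lem}\label{regular}
Let $K$ be a regular node. There is a $\Gamma$-invariant local subgroup $M\ge G$ such that all $\cala$-conjugates of $K$ are nodes of $M$. The $G$-conjugates of $\ov H_K$ generate an abelian group. An element of $\cala$ which centralizes $h_K$ modulo $Q$ normalizes $K$.
\end{Lem}

\begin{proof}
By Lemma \ref{push} applied to $KQ$, some characteristic subgroup $C$ of $Q$ with $C_Q(C)\le C$ is normalized by $K$. Then $C_G(C)$ is a normal $p$-subgroup of $G$, so $C$ is centric. Set $M=N_\call(C)$. By Lemmas \ref{weights}(a) and \ref{bounded}(b), $K\le\Lambda(M)$. So $K$ is a node of $M$ by Tits's lemma.

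The group $G\cap\Lambda(M)$ determines a parabolic subgroup, with set of nodes $\Sigma$, say. Since $[S\cap\Lambda(M),h_K]=K\cap S\le Q$, neither $K$ nor any node adjacent to it lies in $\Sigma$. The same holds for the conjugates of $K$ under $N_G(S\cap\Lambda(M))$. So $O^{p'}(G\cap\Lambda(M))$ normalizes each of these, and $G$ permutes them by the Frattini argument. For two such nodes $K',K''$, we have $[H_{K'},H_{K''}]\le K'\cap S\le Q$. Finally, $K$ is determined among the nodes of $M$ by $K\cap S=[Q,h_K]$.
\end{proof}

\begin{Lem}\label{abelian}
The groups $\ov h_K$, for $K$ regular, and $\ov H$, for $K$ inner, generate an abelian normal $p'$-subgroup $A$ of $\ov G$. For each outer block, $\ov{XH}$ centralizes $A$, and centralizes $\ov H_K$ for all regular $K$.
\end{Lem}

\begin{proof}
Let $A_1=\prod_\tau A_\tau$ be generated by the tori of the inner blocks, as in Corollary \ref{tori}. If $A_\tau\ge SL_2(q)$, then some $h_K$ acts with weight $3$ on a Sylow $p$-subgroup of it, contrary to Proposition \ref{generate}(c). So $A_1$ is abelian.

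For regular $K$, $h_K$ centralizes every abelian normal $p'$-subgroup of $\ov G$. Otherwise it would permute the eigenspaces of that subgroup in $\Omega\otimes\ov\F_p$ nontrivially. Its weights would then include a coset of a nontrivial subgroup of $\mathbb Z/(p-1)$, and would not be bounded. So $A$ is abelian by Lemma \ref{regular}.

Fix an outer block, where we can assume $X\le S$. By Lemma \ref{embedded}(c), it suffices to prove the last statement for $X$. For $K$ regular and $M$ as in Lemma \ref{regular}, $X$ induces inner automorphisms on $\Lambda(M)/O_p(M)$ by Lemma \ref{embedded}(a). So it normalizes $K$, and acts on $K/O_p(K)$ as a subgroup of $K\cap S$ does. Thus it centralizes $\ov H_K$.

It remains to consider $A_1$. By Lemma \ref{embedded}(b), we can assume that $X=\gen x$ has order $p$. Lift $A_1$ to a $p'$-subgroup of $G$. By Lemma \ref{top}(c), the Frattini quotient of $[Q,A_1]$ is the direct sum of those of the nonabelian groups $[Q,A_\tau]$. Since $x$ has at most one nontrivial Jordan block there, it fixes each $\tau$. It also has at most one on $\tau$, so it acts there without a field automorphism. A unipotent matrix which normalizes the diagonalizable group $A_\tau$ centralizes it.
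\end{proof}

\begin{Lem}\label{mixed}
Let $K$ be a regular vertex, and let $K'$ be a block. If $H'$ centralizes $\Pi_K$, then $[G_K,G_{K'}]=1$. Otherwise $K'$ is inner, and $\Pi_K$ is a quotient of its top.
\end{Lem}

\begin{proof}
We can assume that $H'$ commutes with $h=h_K$, so it normalizes $K$. Set $U=QX'$, $U_1=O_p(KU)$ and $R=[U,H']$.

Assume $H'$ centralizes $\Pi_K$, and hence $K/O_p(K)$. Then $R=[U_1,H']$ is normalized by $K$, and $U_1$ is a chain. The group $C_K(H')$ covers $K/O_p(K)$, and acts on the top of $U_1$ as a solvable group, since it preserves either $\Ker(\xi')$ or the two weight lines. By Lemma \ref{top}(c), some $p'$-element of $K$ which is noncentral modulo $O_p(K)$ centralizes $R$. So $K$ centralizes $R$. By the three subgroups lemma, $H'$ centralizes $[Q,h]$. Thus $[G_K,G_{K'}]=1$.

Now assume $H'$ acts nontrivially on $\Pi_K$. It acts semilinearly, as part of an abelian group normalized by $H_K$. So it acts by scalars, and $\Pi_K\cong U/U_1\Phi(U)$ is a quotient of the top of $U$. Suppose $K'$ is outer. Then $U/Q$ is another such quotient, so $h$ has weights $2$ and $0$ on the top. Hence all vectors of negative weight in $\gr_1(U)$ lie in $\ov D{}'$. By \eqref{e3}, they commute with $[\gr_1,H']$, which maps onto $\Pi_K$.

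On the other hand, let $-m$ be the least weight on $U_1/\Phi(U_1)$. By Lemma \ref{bounded}(a), $m>0$, and commutators of lifts of $\Pi_K$ with vectors of weight $-m$ give a nonzero vector of weight $2-m$. This survives in $\gr_2(U/\Phi(U_1))$, since the subgroup factored out has only weights at least $4-m$. This is a contradiction.
\end{proof}

To handle the outer blocks, we need a fact about linear groups. Call an element of order $p$ \emph{minimal} if it has exactly one nontrivial Jordan block. A minimal element cannot permute nontrivially the summands of a direct sum, unless those moved are lines. If it acts on a tensor product of at least two factors of dimension at least $2$, then there are just two factors, both of dimension $2$, and it is nontrivial on both.

\begin{Lem}\label{linear}
Let $\Delta\nsg\Delta^*\le GL_n(\ov\F_p)$, where $\Delta$ is irreducible and generated by minimal elements. Then $\Delta^*/\Delta$ is solvable.
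\end{Lem}

\begin{proof}
If $\Delta^*$ is imprimitive, then it is monomial. The image of $\Delta$ in $\Sigma_n$ is transitive and generated by $p$-cycles, hence primitive. By Jordan's theorem, it contains $A_n$, or $n\le p+2$. In the second case, a Sylow $p$-subgroup of $\Sigma_n$ has solvable normalizer, and the Frattini argument applies.

If $\Delta^*$ is primitive, then the module is a tensor product, with one factor for each component and each noncentral $O_r(\Delta^*)$. If there are two factors, both belong to components. The components lie in $\Delta$, so when there are any, the Schreier conjecture for groups gives the result. Otherwise $F^*(\Delta^*)$ is the product of a group of scalars and an $r$-group of symplectic type, $n=r^a$, and $\Delta^*$ maps to $Sp_{2a}(r)$ with solvable kernel. A minimal element has no fixed points on $\F_r^{2a}$, since these would split off a tensor factor on which it is trivial. The Hall--Higman calculation of its Jordan form \cite{HH} then gives $r^a=p\pm1$. So $r=2$, and a Sylow $p$-subgroup of $Sp_{2a}(2)$ has order $p$ and is self-centralizing. The Frattini argument again applies.
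\end{proof}

Let $J\nsg\ov G$ be generated by the groups $\ov X$ of the outer blocks. For an outer block $K$, let $J_K$ be the normal closure of $\ov X$ in $J$, and set $\Omega_K=[\Omega,O^p(J_K)]$. We put two outer blocks in the same \emph{class} if they have the same $\Omega_K$.

\begin{Lem}\label{outer}
If $K$ and $K'$ are outer blocks in different classes, then $[J_K,J_{K'}]=1$. The stabilizer in $\cala$ of a class $I$ induces a solvable group of outer automorphisms on $J_I=\prod_{K\in I}J_K$.
\end{Lem}

\begin{proof}
\textbf{Step 1.} We show that $J_K$ is a component if $q>p$. We can assume that $K$ is a node of some $L\in\calr$. By Lemma \ref{embedded}(b), $\ov X\le E(\ov G)$. Let $X_1,\dots,X_m\le\ov S$ be its nontrivial projections to components. Their product is normalized by $H$ and by $S\cap\Lambda(L)$, so its preimage $P$ is a chain. Since $P/Q$ is abelian, its nontrivial $H$-composition factors are $X$ and at most one layer $\F(k)$.

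An orbit of length $m'$ of $H$ on the $X_j$ contributes at least $m'-1$ to the dimension of $[P/Q,H]$. So $m'\le2f+1$, and the stabilizer of $X_j$ acts irreducibly on $X$. Hence $X_j\cong X$, and $m\le2$. If $m=2$, then the squares in $H$ have a common character on $X$ and $\F(k)$, so $q-1$ divides some $2(kp^i+1)$. This is impossible for $k\le p$, since a positive multiple of $q-1$ has digit sum at least $f(p-1)$ in base $p$. So $m=1$.

\smallskip\noindent\textbf{Step 2.}
Assume $X=\gen x$ has order $p$. We show that the $J$-module $\Omega_K$ has a simple head $\Omega_0$, on which $J_K$ is faithful and absolutely irreducible. The head is simple because $x$ is minimal and acts nontrivially on each simple quotient. On any $J$-composition factor where $x$ is nontrivial, it is nontrivial on just one simple $J_K$-summand. This summand is a homogeneous component, and no generator of $J$ can move it: each is either minimal, or lies in a component, which lies in or centralizes $J_K$. So $J_K$ is irreducible on the factor. It is absolutely irreducible since $x$ is minimal.

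If $Y\le O^p(J_K)$ is a nontrivial normal $p'$-subgroup of $J$, then $[\Omega,Y]$ is a direct summand of $\Omega_K$, and so is equal to it. Thus $Y$ is nontrivial on $\Omega_0$. So if $J_K$ is not faithful, there is a simple component $E\le J_K$ which centralizes $\Omega_0$. Set $E'=O^p(C_{J_K}(E))$. By Lemma \ref{embedded}(a), $J_K/EE'$ is a $p$-group, so $E'$ does not act by scalars on $\Omega_0$.

A $p'$-element which commutes with $E'$ and centralizes the $E'$-head of $\Omega_K$ centralizes $\Omega_K$. So $E$ is nontrivial on some $J$-composition factor $\Omega_1$ of the $E'$-head. Since $\Omega_0$ is simple, $\Omega_1$ has the same $E'$-constituents as $\Omega_0$. It is homogeneous for $E$, and so is a tensor product of modules for $E$ and $E'$ of dimension at least $2$. Since $x$ is minimal, $E$ has a representation of dimension $2$. This is impossible for a simple group in odd characteristic.

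\smallskip\noindent\textbf{Step 3.}
Assume $[J_K,J_{K'}]\ne1$. If $q=p$, then $J_{K'}$ is nontrivial on $\Omega_0$ by Step 2, so $\Omega_K\le\Omega_{K'}$. If $q>p$, then $J_K\le J_{K'}$, with the same conclusion. By symmetry, $\Omega_K=\Omega_{K'}$.

Suppose $I$ has a member with $q=p$. Every $J_K$ for $K\in I$ is faithful on $\Omega_0$, by Steps 1 and 2. So the kernel of $J_I$ on $\Omega_0$ is a central $p'$-subgroup, and is trivial as in Step 2. Apply Lemma \ref{linear}, with $\Delta$ generated by the members with $q=p$.

Otherwise $J_I$ is a product of components, and it suffices to show that there is only one. If $J_{K'}\ne J_K$, then $J_{K'}$ centralizes $\ov X$, and hence $\ov H$ by Lemma \ref{embedded}(c). Being perfect, it centralizes the top of $K$. By Lemma \ref{top}(c), it centralizes $[\Omega,X]$, and hence $\Omega_K$. So $\Omega_{K'}\ne\Omega_K$.
\end{proof}

\begin{Lem}\label{commute}
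If $K$ is an outer block and $K'$ is any vertex outside its class, then $[G_K,G_{K'}]=1$.
\end{Lem}

\begin{proof}
By Lemma \ref{mixed}, we can assume that $K'$ is a block. By Lemmas \ref{outer} and \ref{embedded}(c), the torus of each outer block centralizes $J_I$ for every class $I$ not containing it. In particular, these tori fix every class. So the subgroup generated by the groups $\ov{XH}$ of one class is subnormal in $\ov G$. A second application of Lemma \ref{embedded}(c) shows that these subgroups commute for different classes. Together with Lemma \ref{abelian}, this shows that $\ov{XH}$ commutes with $\ov{X'H'}$.

The group $U=QXX'$ is a chain for $H$. Indeed, assume that $K$ is a node of $L\in\calr$, and let $J^*$ be the product of the $J_I$ for $K\notin I$. It is centralized by $\ov{XH}$. By Lemma \ref{blockgp}(c), the product of $S\cap\Lambda(L)$ with the preimage of $\ov S\cap J^*$ is a chain. This contains a $J^*$-conjugate of $U$, and Lemma \ref{sections}(a) applies. In the same way, $U$ is a chain for $H'$. We can assume $[H,H']=1$. By Lemma \ref{top}(a,c), it suffices to show that the two tops of $U$ are different. Assume they are equal.

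If $K'$ is outer, then the top is $U/Q=\ov X\times\ov X{}'$, and each factor is centralized by $H$ or $H'$. But both groups act nontrivially on the quotient by $\Ker(\xi)=\Ker(\xi')$, a contradiction.

If $K'$ is inner, then $H'$ centralizes the quotient $U/Q$ of the top. So $q'=p$, the length of $U$ for $K'$ is divisible by $p-1$, and $R'=[Q,H']$ has the same image in the top as $Q$. The $H$-invariant subgroup $R'XD$ maps onto the top, so it is equal to $U$. Hence $Q=R'D$, and $X$ centralizes $Q/R'$. Since $J_K$ commutes with $\ov H{}'$, it acts faithfully on $[\Omega,H']$, which embeds in the top of the chain $Q$ for $K'$. That chain has length at least $p-2$, so $J_K$ acts by triangular matrices. Thus $J_K$ is a $p$-group, which is impossible.
\end{proof}

We now divide the remaining vertices into classes. Join two regular vertices $K$ and $K'$ if $h_{K'}$ acts nontrivially on $\Pi_K$, or conversely. Join a regular vertex $K$ to an inner block $K'$ if $H'$ acts nontrivially on $\Pi_K$. Join two inner blocks if they have the same top. The new \emph{classes} are the connected components of this graph. For each class $I$, of either kind, set $G_I=\gen{G_K\mid K\in I}$.

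We will use the following consequence of Lemmas \ref{bounded}(c) and \ref{blockgp}(a). Let $L\in\calr$. An element of $S\cap L$ which centralizes $G_K$, for a node $K$ of $L$, centralizes $K$. An element of $S$ which centralizes $G_K$ for all nodes of $L$ lies in $O_p(L)$. By Proposition \ref{generate}(a), and since $O_p(\calf)=1$, this implies:
\begin{equation}\label{e6}
\parbox{0.82\textwidth}{a normal $p$-subgroup of $G$ is trivial if it is normalized by each regular vertex, and centralized by $G_K$ for each block $K$.}
\end{equation}

\begin{Prop}\label{product}
The groups $G_I$ generate their direct product, which is normal in $G$ and has trivial centralizer.
\end{Prop}

\begin{proof}
Lift $A$ to a $p'$-subgroup of $G$. For a class $I$ which is not outer, let $A_I$ be generated by the tori $h_K$ or $H$ of its vertices, and $A^I$ by those of the other such classes. Set $O_I=[Q,A_I]\cap[Q,A^I]$.

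If $K\notin I$ is regular, then $A_I$ centralizes $K/O_p(K)$. So $K=C_K(A_I)O_p(K)$ normalizes $[E_K,A_I]=[Q,A_I]$. Since $[E_K,K]\le K\cap S\le[Q,A^I]$, it normalizes $O_I$. The case $K\in I$ is symmetric. For each block $K$, the group $G_K$ centralizes $[Q,A_I]$ or $[Q,A^I]$, by Lemmas \ref{top}(c), \ref{mixed} and \ref{commute}. So $\prod_IO_I=1$ by \eqref{e6}.

Together with Lemma \ref{commute}, this shows that all of the $G_I$ commute. The centralizer $C$ of their product is normal in $G$, and $O_p(C)=1$ by \eqref{e6}. So $C=1$, and the product is direct.
\end{proof}

\section{Automorphisms of simple fusion systems}

We keep the notation of Section 4. The next lemma is where simplicity is used.

\begin{Lem}\label{one}
If $\calf$ is simple and $O_p(\calf)=1$, then there is exactly one class.
\end{Lem}

\begin{proof}
There is a class by \eqref{e6}. Set $T_I=S\cap G_I$ and $T=\prod_IT_I$. Fix $L\in\calr$, and set $N=S\cap L$. Let $L_I$ be the product of $T_I\cap N$ with the nodes of $L$ which lie in $I$. This has Sylow subgroup $T_I\cap N$, and is centralized by the other nodes. So $L$ permutes the $L_I$, just as $G$ permutes the $G_I$. Hence for each $\varphi\in\Hom_\calf(P,S)$, there is a permutation $\sigma$ of the classes such that $\varphi(P\cap T_I)\le T_{I\sigma}$ for all $I$. Also, $T$ is strongly closed, since $T\cap N$ is a Sylow subgroup of $(T\cap N)O^p(L)\nsg L$.

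If $P$ is centric and radical, then $N_{Z(T)}(P)$ centralizes $P\cap T$ and $P/(P\cap T)$, and hence $Z(T)\le P$. So the centric subgroups which meet every $T_I$ nontrivially are the objects of a linking locality $\call'\subseteq\call$. The permutation $\sigma$ is unique for each element of $\call'$, and this defines a homomorphism from $\call'$ to a symmetric group. Its kernel is a partial normal subgroup containing $T$. By \cite[Theorem A]{CH}, the partial normal subgroups of a linking locality correspond bijectively to the normal subsystems of its fusion system. So the kernel is $\call'$. In particular, each $G_I$ is normal in $G$, and the nodes of any $L\in\calr$ lie in a single class.

Assume there are two or more classes. Fix one of them, $I$, and set $C=C_S(G_I)$. Then $1<C<S$. We claim that $C$ is strongly closed, and that each morphism between its subgroups extends to one which normalizes $T_I$. For $\calf(G)$, this holds since $G=G_IN_G(T_I)$. If the nodes of $L$ lie in $I$, then they centralize $C\cap N$. Otherwise $T_I\nsg L$, and $C\cap N$ is a Sylow subgroup of $(C\cap N)O^p(L)\nsg L$. This proves the claim.

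An element of $C_S(T_I)$ acts on $G_I$ by a cocycle with values in $Z(O_p(G_I))$. This vanishes on a Sylow subgroup, so it is a coboundary. Hence $C_S(T_I)=Z(T_I)\times C$. The full subcategory of $C_\calf(T_I)$ on the subgroups of $C$ is therefore isomorphic to $C_\calf(T_I)/Z(T_I)$, and is saturated. It is $\calf$-invariant by the claim, and thus weakly normal. But $O^{p'}(\cale)$ is normal whenever $\cale$ is weakly normal \cite{Cr}. This contradicts the simplicity of $\calf$.
\end{proof}

Let $\cala_0\nsg\cala$ consist of the elements which normalize each regular vertex $K$ and centralize $\Pi_K$, and which for each block normalize $QX$ and centralize its top.

\begin{Lem}\label{kernel}
If $O_p(\calf)=1$, then $\cala_0$ induces a $p$-group of automorphisms on $Q$.
\end{Lem}

\begin{proof}
Let $\alpha\in\cala_0$ be a $p'$-element. If $K$ is regular, then $\alpha$ centralizes $K/O_p(K)$, and so $K$ normalizes $[E_K,\alpha]=[Q,\alpha]$. If $K$ is a block, then $[\cala_0,H]$ centralizes both $\ov D$ and the top. It is thus a subnormal $p$-subgroup of $G$, and lies in $Q$. So some $Q$-conjugate of $\alpha$ commutes with $H$, and centralizes $[QX,H]$ by Lemma \ref{top}(c). By the three subgroups lemma, $G_K$ centralizes $[Q,\alpha]$. Hence $[Q,O^p(\cala_0)]=1$ by \eqref{e6}.
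\end{proof}

We can now put these results together.

\begin{Thm}\label{main}
There is an absolute constant $p_0$ such that $\Out(\calf)$ is solvable for every simple saturated fusion system $\calf$ over a finite $p$-group with $p>p_0$.
\end{Thm}

\begin{proof}
If $O_p(\calf)\ne1$, then $|S|=p$ and there is nothing to prove. Otherwise there is a single class $I$, by Lemma \ref{one}. We claim that $\cala/G\cala_0$ is solvable.

If $I$ is outer, then $\cala/GC_\cala(J)$ is solvable by Lemma \ref{outer}. The group $C_\cala(J)$ normalizes each $QX$, and acts on its top by triangular semilinear maps. This proves the claim in this case.

Assume $I$ is not outer. Let $K_1,\dots,K_m$ be the regular vertices, and choose the $h_i=h_{K_i}$ so that they commute. Their joint weights on $Q$ form a finite set $\Phi\subseteq\mathbb Z^m$, with bounded coordinates. Each $h_j$ commutes with $\ov H_{K_i}$, so there is a single joint weight $\alpha_i$ on $\Pi_{K_i}$, and $\alpha_i(h_i)=2$. A Weyl element of $K_i$ normalizes $E_{K_i}$, and conjugates $h_j$ to $h_jh_i^{-\alpha_i(h_j)}$ modulo $O_p(K_i)$. So the set of weights on $E_{K_i}$ is invariant under
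\[ s_i\colon\beta\longmapsto\beta-\beta(h_i)\alpha_i. \]
This holds modulo $p-1$, and hence over $\mathbb Z$, since all coordinates involved are bounded. The weights on $Q/E_{K_i}$ are multiples of $\alpha_i$. So the $s_i$ preserve $\Phi\cup-\Phi$, and generate a finite reflection group on its real span. Choose an invariant inner product. Then $\beta(h_i)=2(\beta,\alpha_i)/(\alpha_i,\alpha_i)$, so $\alpha_i$ determines $\ov h_i$.

By Lemma \ref{bounded}(a), the kernel of $\Omega\to\Pi_{K_i}$ has only nonpositive weights for $h_i$. So if $(\alpha_i,\alpha_j)>0$, then $\Pi_{K_i}=\Pi_{K_j}$ and $\alpha_i=\alpha_j$. Thus the distinct $\alpha_i$ have pairwise nonpositive inner products. By Lemma \ref{regular}, an element of $\cala$ which preserves the quotient $\Pi_{K_i}$ normalizes $K_i$.

If $I$ contains no block, then the distinct $\alpha_i$ have an indecomposable, positive semidefinite Cartan matrix. Their diagram is of finite or affine type \cite[Chapter 4]{Kac}, and so has solvable automorphism group. The kernel of the action of $\cala$ on the diagram normalizes each $K_i$, and acts semilinearly on each line $\Pi_{K_i}$. This proves the claim in this case.

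Finally, assume $I$ contains an inner block $K'$, with top $\tau$. By Lemma \ref{mixed}, if a regular vertex $K$ is joined to $K'$, then $\Pi_K$ is a quotient of $\tau$ covered by $[Q,H']$. Any block joined to $K$ then acts nontrivially on $\tau$, and so has top $\tau$. Any regular vertex joined to $K$ acts nontrivially on $[Q,H']$, and so is joined to $K'$. By connectedness, every block has top $\tau$, and every $\Pi_K$ is a quotient of $\tau$. Hence $\cala_0=C_\cala(\tau)$. The action of $\cala$ on $\tau$ is semilinear. It preserves a line if some chain has length at least $3$, and otherwise permutes the two weight lines of $A_\tau$. This finishes the proof of the claim.

Thus $\Gamma/\Gamma_1$ is solvable, where $\Gamma_1=\Gamma\cap G\cala_0$. Let $\Gamma_2$ consist of the elements of $\Gamma_1$ whose restriction to $Q$ lies in $\Aut_G(Q)$. Then $\Gamma_1/\Gamma_2$ is a $p$-group by Lemma \ref{kernel}. For $\gamma\in\Gamma_2$, the automorphism $\gamma|_Q$ normalizes $\Aut_S(Q)$, and so extends to an element of $\Aut_\calf(S)$ by saturation. The automorphisms of $S$ which centralize $Q$ form a $p$-group, since $Q\nsg S$ and $C_S(Q)\le Q$. So the image of $\Gamma_2$ in $\Out(\calf)$ is a $p$-group. Since $\Gamma$ maps onto $\Out(\calf)$, the theorem follows.
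\end{proof}

We finish with the application to reductions of fusion systems.

\begin{Cor}\label{reduce}
Assume $p>p_0$. Let $\cale\nsg\calf$ be saturated fusion systems over $p$-groups $T\nsg S$, where $\cale$ is simple and $C_S(\cale)\le T$. Then $\Aut_\calf(T)/\Aut_\cale(T)$ is solvable, and $\calf^\infty=\cale^\infty$. If $|T|>p$, then $\calf^\infty=\cale$.
\end{Cor}

\begin{proof}
The quotient is a subgroup of $\Out(\cale)$, so Theorem \ref{main} and \cite[Theorem 2.3]{O} apply. If $|T|>p$, then $\cale^\infty=\cale$ by simplicity.
\end{proof}

Recall that $\calf$ is \emph{reduced} if $O_p(\calf)=1$ and $\calf^\infty=\calf$.

\begin{Cor}
For $p>p_0$, a reduced fusion system whose generalized Fitting subsystem is simple is itself simple.
\end{Cor}

\begin{proof}
The generalized Fitting subsystem contains its centralizer \cite[Chapter 9]{A}, so Corollary \ref{reduce} applies to it.
\end{proof}

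\end{document}
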